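\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ff{{\mathbb F}}
\newcommand\fb{{\overline{\mathbb F}_q}}
\newcommand\pp{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cO{{\mathcal O}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fS{{\mathfrak S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pol}{pol}

\begin{document}
\sloppy

\title{Locally recoverable codes with any availability\\ beyond the Tsfasman--Vl\u adu\c t--Zink line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally recoverable (LRC) code has availability $t$ if each symbol can be computed from any one of $t$ disjoint sets of other symbols, of sizes at most $r_1,\dots,r_t$. Barg, Tamo and Vl\u adu\c t constructed asymptotically good LRC codes from coverings of algebraic curves, for special values of the locality. We give a construction on Galois coverings in which the local code is prescribed in advance. For every square $q$, every $t\ge1$ and all $r_1,\dots,r_t$, it yields $q$-ary LRC codes of relative distance $\delta$ and rate at least
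$\prod_i\frac{r_i}{r_i+1}\cdot\big(1-\delta-\frac1{\sqrt q-1}\big)+\varepsilon$,
where $\varepsilon>0$ is explicit and independent of $\delta$. Without the term $\varepsilon$, the bound is attained by linear codes. The result extends to all non-prime fields and to other local codes with a transitive automorphism group.
\end{abstract}

\section{Introduction: LRC codes and their rates}
Let $\cC\subset\ff_q^n$ be a code, not necessarily linear, with $q^k$ words and minimum distance $d$. A set $I\subset[n]\setminus\{i\}$ is a {\em recovering set} for the coordinate $i$ if any two codewords that agree on $I$ also agree at $i$. The code has {\em locality} $r$ if each coordinate has a recovering set of size at most $r$ \cite{GHSY}. It is an {\em LRC$(t)$ code with localities} $r_1,\dots,r_t$ if each coordinate has $t$ pairwise disjoint recovering sets, of sizes at most $r_1,\dots,r_t$.

We fix $q$ and the localities and let $n\to\infty$. As usual, $R$ and $\delta$ denote the limits of $k/n$ and $d/n$. The Singleton-type bound for locality $r$ is $R\le\frac r{r+1}(1-\delta)$, and the codes of \cite{TB} attain it when the alphabet grows with the length. For a fixed square $q$, Barg, Tamo and Vl\u adu\c t \cite{BTV15} used curves to prove
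\begin{equation}\label{eq:known}
 R\ge\frac r{r+1}(1-\delta-\gamma')
\end{equation}
with $\gamma'=\frac3{\sqrt q+1}$ for $r=\sqrt q-1$, and with $\gamma'=\frac{2\sqrt q}{q-1}$ for $r=\sqrt q$. The journal version \cite{BTV17} gives $\gamma'=\frac{\sqrt q+r}{q-1}$ when $(r+1)|(\sqrt q+1)$. Li, Ma and Xing \cite{LMX} obtained $\gamma'=\frac{\sqrt q+r-1}{q-\sqrt q}$ for certain divisors $r+1$ of $q-\sqrt q$. Ma and Xing \cite{MX} removed the restrictions on $q$ and $r$ at the price of a worse slope:
\begin{equation}\label{eq:MX}
 R\ge\frac r{r+1}\Big(1-\frac1{A(q)}\Big)-\delta .
\end{equation}
Here $A(q)>0$ is Ihara's constant, which equals $\sqrt q-1$ for square $q$.

Less is known for several recovering sets. For $(r_1+1)|(\sqrt q+1)$ and $(r_2+1)|\sqrt q$, it is shown in \cite{BTV17} that
\begin{equation}\label{eq:two}
 R\ge\frac{r_1r_2}{(r_1+1)(r_2+1)}\Big(1-\delta-\frac1{\sqrt q-1}-\frac{r_1+r_2-2}{q-1}\Big).
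\end{equation}
Other pairs of localities, again subject to divisibility conditions, are treated in \cite{LLMX}, with $r_1r_2-1$ in the numerator of the leading factor. For general $t$ there are constructions from fiber products and automorphism groups \cite{HMM,BMQ}, and existence bounds based on expanders \cite{TBF}. We know of no analog of \eqref{eq:two} for $t\ge3$.

Without locality, curves give the Tsfasman--Vl\u adu\c t--Zink (TVZ) bound $R\ge1-\delta-1/(\sqrt q-1)$ \cite{TVZ}. Its natural counterpart for LRC codes is the same expression multiplied by the rate of the local code, which we call the {\em TVZ line}. None of \eqref{eq:known}--\eqref{eq:two} rises above this line. We show that it can be exceeded for all localities and any number of recovering sets:
\begin{equation}\label{eq:intro}
 R\ge\prod_{i=1}^t\frac{r_i}{r_i+1}\cdot\Big(1-\delta-\frac1{\sqrt q-1}\Big)+\varepsilon,
 \qquad\varepsilon=\varepsilon(q,r_1,\dots,r_t)>0 .
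\end{equation}
For square $q$ this is strictly better than each of \eqref{eq:known}--\eqref{eq:two} at every $\delta$. The term $\varepsilon$ is small and comes from nonlinear codes; linear codes reach the line itself for every $t$. Both statements follow from Theorem \ref{thm:main}, which also covers non-square fields and other local codes.

Two ingredients are adapted from earlier work. The nonlinear step is the method by which Xing \cite{Xing}, Elkies \cite{Elkies}, Niederreiter and \"Ozbudak \cite{NO}, and Stichtenoth and Xing \cite{SX} improved the classical TVZ bound. The curves come from the Drinfeld modules studied by Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS} and by Gekeler \cite{Gek}. Standard facts on function fields and ramification can be found in \cite{Sti,Serre}.

\section{The construction of \cite{BTV15}}
Let $g:X\to Y$ be a separable map of degree $r+1$ between curves over $\ff_q$. Throughout, curves are smooth, projective and absolutely irreducible, and $g_X$ is the genus of $X$. Suppose that $s$ rational points of $Y$ split completely in $X$. Let $x\in\ff_q(X)$ be a primitive element over $\ff_q(Y)$, of degree $h$ as a map to $\pp^1$, that takes distinct finite values on each of these $s$ fibers. Finally, let $D$ be a divisor of degree $\ell$ on $Y$ that avoids the $s$ points.

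The code of \cite[Theorem 3.1]{BTV15} evaluates the functions $\sum_{i<r}f_ix^i$, $f_i\in L(D)$, on the $s$ fibers. It has locality $r$ and parameters
\begin{equation}\label{eq:BTV}
 n=(r+1)s,\qquad k\ge r(\ell-g_Y+1),\qquad d\ge n-\ell(r+1)-(r-1)h,
\end{equation}
as long as the last expression is positive.

The function $x$ takes each value at most $h$ times, so $h\ge n/q$. Hence for $r\ge2$ the term $(r-1)h$ is a positive fraction of the length, whichever curves are used. The use of $x$ also forces the local code to be a Reed--Solomon code. The construction below does without $x$.

\section{Algebraic geometric codes with a given local code}
Let $\cB\subset\ff_q^b$ be a linear code of dimension $\kappa\ge1$ and rate $\rho=\kappa/b$, and let $G$ be a finite group. We call $\cB$ {\em $G$-transitive} if $G$ acts on $\ff_q^b$ by monomial matrices, preserves $\cB$, and permutes the coordinates transitively. The action need not be faithful. We will construct codes $\cC\subset\cB^s$ of length $n=bs$. Any such code, linear or not, inherits all the recovering sets of $\cB$.

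Suppose that $G$ also acts faithfully on a curve $X$ over $\ff_q$. Let $g:X\to Y=X/G$ be the quotient map, and let $\Delta$ be the degree of its different. Let $S=\{P_1,\dots,P_s\}\subset Y(\ff_q)$ be a nonempty set of points that split completely in $X$. We also write $S$ for the divisor $\sum P_j$. For a divisor $D$ on $Y$, consider the space of equivariant vector functions
\begin{equation}\label{eq:V}
 V(D)=\{F=(F_1,\dots,F_b)\in L(g^*D)\otimes\cB:\ F\circ\sigma=\sigma F\text{ for all }\sigma\in G\}.
\end{equation}

{\em Example 1:} Let $q=13$ and $X=\pp^1$, and let $G$ be generated by $x\mapsto3x$. Let $G$ act by cyclic shifts on the $[3,2]$ code $\cB$ of vectors with zero sum. Then $V(2\cdot\infty)$ consists of the vectors $(f(x),f(3x),f(9x))$ with $f$ in the span of $x,x^2,x^4,x^5$. Dividing by $x$ gives the basis $1,x,x^3,x^4$ of \cite[Example 1]{BTV15}.

\begin{lemma}\label{lem:dim}
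For every divisor $D$ on $Y$,
$$\dim V(D)\ge\kappa\big(\deg D-g_Y+1-\Delta/|G|\big).$$
\end{lemma}
\begin{IEEEproof}
Let $G$ act on $\ff_q(X)\otimes\cB$ by $\sigma(f\otimes c)=(f\circ\sigma^{-1})\otimes\sigma c$. The sheaf $E=(g_*\cO_X\otimes\cB)^G$ is a vector bundle on $Y$, and $V(D)=H^0(Y,E(D))$. By Galois descent, $E$ has rank $\kappa$ and the natural map $g^*E\to\cO_X\otimes\cB$ is generically an isomorphism.

We claim that the different annihilates the cokernel of this map. Let $\cO$ be a local ring of $Y$ and $\cO'$ its integral closure in $\ff_q(X)$. Let $(x_i)$ be a basis of $\cO'$ over $\cO$, and let $(x_i^*)$ be the dual basis for the trace form. The matrix $(\sigma x_i)$ is the inverse transpose of $(\sigma x_i^*)$, so $\sum_ix_i\,\sigma(x_i^*)$ equals $1$ for $\sigma=1$ and $0$ otherwise. If $a$ lies in the different, then $ax_i^*\in\cO'$, and for $c\in\cB$ we have
$$a\otimes c=\sum_ix_i\sum_{\sigma\in G}\sigma(ax_i^*\otimes c).$$
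The inner sums are local sections of $E$, which proves the claim.

It follows that $|G|\deg E=\deg g^*E\ge-\kappa\Delta$. Now apply the Riemann--Roch theorem to $E(D)$.
\end{IEEEproof}

The proof does not divide by $|G|$ in $\ff_q$, so the order of $G$ may be a multiple of the characteristic.

Next we allow poles at the points of evaluation. For $J\ge1$ let
$$\cB_J=\{c_1z^{-1}+\dots+c_Jz^{-J}:\ c_1,\dots,c_J\in\cB\}.$$
For a vector $y=(y_i)$ in $\cB_J$ or in $\cB_J^s$, put
$$\|y\|=\sum_{i:\,y_i\ne0}(1+\text{order of the pole of }y_i).$$
Then $\|y-y'\|\le\|y\|+\|y'\|$. Let $M_{J,w}$ be the number of $y\in\cB_J^s$ with $\|y\|\le w$.

Given an integer $\ell$, choose a divisor $D$ on $Y$ of degree $\ell$ with support disjoint from $S$, for instance by moving $\ell P_1$ in its class. For each $j$ choose a point $Q_j$ above $P_j$ and a local parameter $z$ at $Q_j$. A function $F\in V(D+JS)$ has an expansion at $Q_j$ of the form
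$$F=\pol_j(F)+\ev_j(F)+O(z),\qquad \pol_j(F)\in\cB_J,\quad \ev_j(F)\in\cB .$$
This defines linear maps $\pol:V(D+JS)\to\cB_J^s$ and $\ev:V(D+JS)\to\cB^s$.

\begin{theorem}\label{thm:code}
Let $J\ge1$, $w\ge0$ and $\ell$ be integers with $b\ell+2w<bs$. There is a code $\cC\subset\cB^s$ with the parameters
\begin{equation}\label{eq:par}
\left.\begin{array}{c}
 n=bs\\[.05in]
 k\ge\kappa\big(\ell-g_Y+1-\Delta/|G|\big)+\log_qM_{J,w}\\[.05in]
 d\ge n-b\ell-2w
\end{array}\right\}
\end{equation}
For $w=0$ one can take the linear code $\ev(V(D))$.
\end{theorem}
\begin{IEEEproof}
Let $F\in V(D+JS)$ be nonzero. By \eqref{eq:V}, each $F_1\circ\sigma$ is a nonzero constant multiple of some $F_i$. By transitivity, each index $i$ occurs for exactly $|G|/b$ elements $\sigma$. Hence no $F_i$ vanishes identically, and
$$\frac{|G|}b\sum_{j=1}^s\sum_{i=1}^bv_{Q_j}(F_i)=\sum_{Q\in g^{-1}(S)}v_Q(F_1)\le\deg g^*D=|G|\ell .$$
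Consider one pair $(i,j)$. If $F_i$ is regular at $Q_j$, then $v_{Q_j}(F_i)\ge0$, and $v_{Q_j}(F_i)\ge1$ when its constant term vanishes. If $F_i$ has a pole of order $a$, then $v_{Q_j}(F_i)=1-(1+a)$. So the double sum is at least $n-\wt(\ev F)-\|\pol F\|$, and therefore
\begin{equation}\label{eq:wt}
 \wt(\ev F)\ge n-b\ell-\|\pol F\| .
\end{equation}

For $y\in\cB_J^s$ let $\Omega_y=\{F\in V(D+JS):\|\pol F-y\|\le w\}$. The average of $|\Omega_y|$ over $y$ equals $|V(D+JS)|\,M_{J,w}\,q^{-\kappa Js}$. Choose $y$ for which $|\Omega_y|$ is at least this average, and put $\cC=\ev(\Omega_y)$.

Distinct $F,F'\in\Omega_y$ satisfy $\|\pol(F-F')\|\le2w$. Thus \eqref{eq:wt} gives the bound on $d$ and shows that $\ev$ is injective on $\Omega_y$. The bound on $k$ now follows from Lemma \ref{lem:dim} applied to $D+JS$. For $w=0$, apply the lemma and \eqref{eq:wt} directly to $V(D)$.
\end{IEEEproof}

{\em Remark 3.1:} Let $|G|=r+1$, let $\cB$ be the $[r+1,r]$ code of vectors with zero sum, and let $w=0$. If $g$ is unramified, then \eqref{eq:par} is \eqref{eq:BTV} with the term $(r-1)h$ deleted. For strongly ramified coverings \eqref{eq:par} can be weaker than \eqref{eq:BTV}. The advantage of $\Delta$ over $h$ is that it can be made $o(n)$.

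The loss in \eqref{eq:par} is measured by the quantity
\begin{equation}\label{eq:gXS}
 \gamma(X,S)=\frac{g_Y-1+\Delta/|G|}s=\frac{g_X-1+\Delta/2}{|G|s},
\end{equation}
where the second equality is the Hurwitz formula. We call a number $\gamma$ {\em attainable for $G$} over $\ff_q$ if there is a sequence of pairs $(X,S)$ as above with $s\to\infty$ and $\limsup\gamma(X,S)\le\gamma$.

\section{Some code families}
We give two sources of coverings, and then compute the parameters of the resulting codes.

\subsection{Coverings from Drinfeld modules}\label{sect:Dr}
Let $q$ be a power of the prime $p$, with $q\ne p$. Fix a factorization $q=q_1q_2$ with $q_1,q_2>1$. Define $q_0$, $m$, $\nu$ and $\gamma_0$ by
\begin{equation}\label{eq:gamma}
 \ff_{q_0}=\ff_{q_1}\cap\ff_{q_2},\qquad q_2=q_0^m,\qquad q=q_0^\nu,\qquad
 \gamma_0=\frac12\Big(\frac1{q_1-1}+\frac1{q_2-1}\Big).
\end{equation}
For square $q$, the choice $q_1=q_2$ gives $\nu=2$ and $\gamma_0=1/(\sqrt q-1)$. For $q=p^{2i+1}$, the choice $q_1=p^i$ gives $\nu=2i+1$, and $1/\gamma_0$ is the lower bound on $A(q)$ proved in \cite{BBGS}.

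Call a finite group {\em $\nu$-admissible} if it embeds in a finite direct product of copies of $PGL_\nu(\fb)$. The symmetric power of degree $\nu-1$ embeds $PGL_2(\fb)$ in $PGL_\nu(\fb)$, so a $2$-admissible group is $\nu$-admissible for every $\nu\ge2$.

\begin{proposition}\label{prop:Dr}
The number $\gamma_0$ is attainable for every $\nu$-admissible group.
\end{proposition}

The curves used here are close relatives of those in \cite{BBGS,Gek}, and we do not claim them as new. We need their Galois groups at composite level and a two-sided estimate of the genus, so we give complete proofs.

\subsubsection{The curves}
Let $\Lambda=\ff_{q_0}[T]$, let $u$ be a variable, and put
$$\phi_T(x)=x^q+ux^{q_1},\qquad\psi_T(x)=x^{q_1}.$$
For $f=\sum f_jT^j\in\Lambda$ let $\phi_f=\sum f_j\phi_T^{\circ j}$, and define $\psi_f$ in the same way.

Call a monic nonconstant $\fn\in\Lambda$ {\em suitable} if it is squarefree, has no linear factor, and $T^m$ generates the $\ff_{q_0}$-algebra $\Lambda/\fn$. Such polynomials are easy to find. For large $a$, let $\fp_a$ be the minimal polynomial of a primitive element $\theta$ of $\ff_{q_0^a}$. The order of $\theta^m$ is at least $(q_0^a-1)/m>q_0^{a/2}$, so $\theta^m$ also has degree $a$. By the Chinese remainder theorem, any product of polynomials $\fp_a$ with distinct large $a$ is suitable.

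Let $\fn$ be suitable of degree $a$. The polynomial $\phi_\fn\in\ff_q[u][x]$ is monic of degree $q^a$, and its derivative is the nonzero constant $\fn(0)$. Its roots form a $\Lambda/\fn$-module $\Phi=\Phi_\fn=\bigoplus_{\fp|\fn}\Phi_\fp$. By counting, $\Phi_\fp$ has dimension $\nu$ over the field $\Lambda/\fp$. The Galois extension $\ff_q(u,\Phi)/\ff_q(u)$ is unramified outside $u=\infty$, and its group acts on $\Phi$ by $\Lambda$-linear maps. Let $K_\fn$ be the subfield fixed by the elements that act as scalars from $\Lambda/\fn$.

At a place above $u=0$, reduction is injective on $\Phi$, and $\phi_T$ reduces to $x^q$. Hence the Frobenius element there acts as the scalar $T$. So the place $u=0$ splits completely in $K_\fn$. In particular, $K_\fn$ is the function field of an absolutely irreducible curve $X_\fn$ over $\ff_q$, which has $N_\fn=[K_\fn:\ff_q(u)]$ rational points above $u=0$.

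\subsubsection{Ramification at infinity}
Let $K_\infty=\fb((1/u))$, and regard $\Phi$ as a subset of its separable closure. The proof of the next lemma makes Drinfeld's Tate uniformization \cite{Dr} explicit.

\begin{lemma}\label{lem:loc}
Let $L/K_\infty$ be the tame extension of degree $e=(q_1-1)(q_2-1)$. There is a submodule $\Phi^0\subset\Phi$ with the following properties.
\begin{enumerate}
\item[(a)] The elements of $\Phi^0$ have positive valuation, and $\Phi/\Phi^0$ is free of rank $m$ over $\Lambda/\fn$.
\item[(b)] The group $\Gal(L(\Phi)/L)$ is the group $U$ of all module automorphisms of $\Phi$ that are trivial on $\Phi^0$ and on $\Phi/\Phi^0$. We have $|U|=q_1^{am}$, and the different exponent of $L(\Phi)/L$ is $q(|U|-1)$.
\item[(c)] If $m\ge2$, there is $\sigma\in\Gal(L(\Phi)/K_\infty)$ that preserves $\Phi^0$ and such that $\sigma-1$ is invertible on $\Phi/\Phi^0$.
\end{enumerate}
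\end{lemma}
\begin{IEEEproof}
Choose $c$ with $c^{q_1-1}=1/u$, a constant $\epsilon$ with $\epsilon^{q-1}=-1$, and $z$ with $c=\epsilon z^{q_2-1}$. Then $L=\fb((z))$. We normalize the valuation by $v(z)=1$. Put $\tilde\phi_f(x)=c^{-1}\phi_f(cx)$ and $\pi=z^{(q_2-1)(q-1)}$, so that
$$\tilde\phi_T(x)=x^{q_1}-\pi x^q .$$

For $j\ge0$ let $\beta_j(x)=x-\pi^{q_1^j}x^{q_2}$. For $x\ne0$ we have
$$v(\beta_j(x)-x)-v(x)=(q_2-1)\big(q_1^j(q-1)+v(x)\big).$$
On the disc $\cD=\{x:v(x)\ge1-q\}$ this quantity is nonnegative and tends to infinity with $j$. It is positive unless $j=0$ and $v(x)=1-q$. Therefore the infinite compositions
$$\eta_1=\beta_1\circ\beta_2\circ\cdots,\qquad\eta=\beta_0\circ\eta_1$$
converge at each $x\in\cD$ to elements of $L(x)$. They are $\ff_{q_0}$-linear and commute with every automorphism over $K_\infty$ that fixes $\pi$. Moreover, $\eta$ is injective on $\{v(x)>1-q\}$, and $\eta_1$ is a bijection of $\cD\cap L$ that preserves leading terms. From $\tilde\phi_T(x)=\beta_0(x^{q_1})$ and $\beta_j(x)^{q_1}=\beta_{j+1}(x^{q_1})$ we obtain
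\begin{equation}\label{eq:fe}
 \tilde\phi_T(\eta(x))=\eta(\psi_T(x))\qquad\text{whenever }x^{q_1}\in\cD .
\end{equation}
The kernel of $\beta_0$ is $\ff_{q_2}z^{1-q}$. So for $\zeta\in\ff_{q_2}$ the element
$$\lambda(\zeta)=\eta_1^{-1}(\zeta z^{1-q})=\zeta z^{1-q}+\cdots\in L$$
is a zero of $\eta$, and it depends $\ff_{q_0}$-linearly on $\zeta$.

(a) Let $\Psi\subset\fb$ be the module of the $q_1^a$ roots of $\psi_\fn$. Choose a basis $\zeta_1,\dots,\zeta_m$ of $\ff_{q_2}$ over $\ff_{q_0}$, and elements $x_i$ with $\psi_\fn(x_i)=\lambda(\zeta_i)$. Then $v(x_i)=(1-q)/q_1^a$. Consider the sums
$$y=y_0+\sum_{i=1}^m\psi_{f_i}(x_i),\qquad y_0\in\Psi,\quad f_i=\sum_{j<a}f_{ij}T^j\in\Lambda .$$
They satisfy $v(y)>1-q$ and $\psi_\fn(y)=\sum_j\lambda(\sum_if_{ij}\zeta_i)^{q_1^j}$. The nonzero terms of the last sum have distinct valuations, so $y=0$ only if $y_0$ and all the $f_i$ vanish. Hence there are $q_1^aq_2^a=q^a$ distinct values $\eta(y)$.

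By \eqref{eq:fe}, $\eta(y)=\eta(y_0)+\sum_i\tilde\phi_{f_i}(\eta(x_i))$, and $\tilde\phi_\fn$ vanishes at $\eta(y_0)$ and at each $\eta(x_i)$. So the elements $c\,\eta(y)$ make up all of $\Phi$. Put $\Phi^0=c\,\eta(\Psi)$. Its nonzero elements have valuation $v(c)>0$, and the elements $c\,\eta(x_i)$ form a basis of $\Phi/\Phi^0$.

(b) Let $L'=L(x_1,\dots,x_m)$. The map $\sigma\mapsto(\sigma x_i-x_i)_i$ embeds $\Gal(L'/L)$ in $\Psi^m$. By (a), this group acts faithfully on $\Phi\subset L'$ through $U\cong\Psi^m$. Hence $L'=L(\Phi)$.

Let $\chi=(\chi_1,\dots,\chi_m):\Psi^m\to\ff_p$ be a nonzero homomorphism. Represent $\chi_i$ by an additive polynomial $H_i\in\fb[x]$ of degree at most $|\Psi|/p$. Then $H_i^p-H_i$ vanishes on $\Psi$, so it equals $\alpha_i\psi_\fn$ for a constant $\alpha_i$. Not all $\alpha_i$ are zero. The element $y=\sum H_i(x_i)$ satisfies $\sigma y-y=\chi(\sigma)$ and
\begin{equation}\label{eq:AS}
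 y^p-y=\sum_i\alpha_i\lambda(\zeta_i)=\Big(\sum_i\alpha_i\zeta_i\Big)z^{1-q}+\cdots .
\end{equation}

We claim that $\sum\alpha_i\zeta_i\ne0$. Let $\vartheta(\alpha)=\alpha^{1/q_1}$ for $\alpha\in\fb$. The map $\sum a_jx^{p^j}\mapsto\sum a_j^{1/p^j}$ on additive polynomials kills $H_i^p-H_i$, which gives $\fn(\vartheta)\alpha_i=0$. Suppose that $\sum\alpha_i\zeta_i=0$. Since $\vartheta^m$ fixes $\ff_{q_2}$, we get $\sum_i\zeta_i\,f(\vartheta^m)\alpha_i=0$ for every $f\in\Lambda$. Since $\fn$ is suitable, every $T^j$ is congruent modulo $\fn$ to some $f(T^m)$. Hence $\sum_i\zeta_i\,\vartheta^j(\alpha_i)=0$, that is,
$$\sum_i\alpha_i\zeta_i^{q_1^j}=0\qquad\text{for all }j\ge0.$$
The maps $\zeta\mapsto\zeta^{q_1^j}$ run through $\Gal(\ff_{q_2}/\ff_{q_0})$, so this system has rank $m$. Thus all $\alpha_i$ vanish, a contradiction.

The right-hand side of \eqref{eq:AS} therefore has a pole of order $q-1$, which is prime to $p$. By Artin--Schreier theory, $\chi$ is nontrivial on $\Gal(L'/L)$ and has conductor exponent $q$. This holds for every $\chi\ne0$, so $\Gal(L'/L)=U$. The conductor-discriminant formula gives the different exponent $q(|U|-1)$.

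(c) Take $\xi\in\ff_{q_2}\setminus\ff_{q_1}$ and $\sigma\in\Gal(L'/K_\infty)$ with $\sigma z=\xi z$. Then $\sigma$ fixes $c$, $\pi$ and the elements of $\Phi^0$. Also $\sigma\lambda(\zeta)=\lambda(\omega\zeta)$, where $\omega=\xi^{1-q}=\xi^{1-q_1}\ne1$. So the matrix of $\sigma$ on $\Phi/\Phi^0$ in the basis $c\,\eta(x_i)$ is the matrix of multiplication by $\omega$ in the basis $\zeta_i$. Since $\omega-1\ne0$, the claim follows.
\end{IEEEproof}

\subsubsection{The Galois group and the genus}
A {\em root subgroup} of $SL(W)$ consists of the identity and all the transvections with a given center and axis. We use the following theorem of McLaughlin \cite{McL}: if $W$ is a vector space of finite dimension at least $2$ over a finite field other than $\ff_2$, then an irreducible subgroup of $SL(W)$ generated by root subgroups is either $SL(W)$ or a symplectic group $Sp(W)$.

\begin{lemma}\label{lem:glob}
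For suitable $\fn$ we have $\Gal(K_\fn/\ff_q(u))=\prod_{\fp|\fn}PSL_\nu(\Lambda/\fp)$ and
\begin{equation}\label{eq:genus}
 2\gamma_0-5\cdot2^{-\deg\fn}\le\frac{2g_{X_\fn}-2}{N_\fn}\le2\gamma_0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\Gamma_\fn=\Gal(\fb(u,\Phi_\fn)/\fb(u))$. By Lemma \ref{lem:loc}(b), $U$ is its wild inertia group at a place above $\infty$. A connected covering of $\pp^1$ that is tame at $\infty$ and unramified elsewhere is trivial. Hence the conjugates of $U$ generate $\Gamma_\fn$.

First let $\fn=\fp$ be prime, and let $\Phi'\ne0$ be a $\Gamma_\fp$-invariant subspace of $\Phi$. The product of the nonzero elements of $\Phi'$ lies in $\fb(u)$ and is integral over $\fb[u]$. It is thus a nonzero polynomial in $u$, and cannot vanish at $\infty$. By Lemma \ref{lem:loc}(a), $\Phi'$ contains some $x\notin\Phi^0$. Then $\Phi'$ contains $\{\sigma x-x:\sigma\in U\}=\Phi^0$.

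If $m=1$, this already gives $\Phi'=\Phi$. If $m\ge2$, note that $U$ acts trivially on $\Phi/\Phi'$, and hence so does $\Gamma_\fp$. Lemma \ref{lem:loc}(c) then gives $\Phi'=\Phi$. So $\Gamma_\fp$ is irreducible.

The group $U$ is generated by root subgroups, so McLaughlin's theorem applies. If $\nu\ge3$, then $\Phi^0$ or $\Phi/\Phi^0$ has dimension at least $2$. In that case $U$ contains two transvections that share exactly one of center and axis, which is impossible in a symplectic group. Since $Sp_2=SL_2$, we get $\Gamma_\fp=SL(\Phi_\fp)$ in all cases.

For composite $\fn$, the group $U$ is the direct product of its projections $U_\fp$, and $\Gamma_\fn$ maps onto each $\Gamma_\fp$. The conjugates of $U_\fp$ therefore generate the whole factor $SL(\Phi_\fp)$, and $\Gamma_\fn=\prod SL(\Phi_\fp)$. As $X_\fn$ is absolutely irreducible, $\Gal(K_\fn/\ff_q(u))$ is the image of $\Gamma_\fn$ modulo scalars. This proves the first assertion.

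For a finite extension of $K_\infty$, let $\partial$ denote the different exponent divided by the degree. Since $(q-1)/e=1+2\gamma_0$, Lemma \ref{lem:loc}(b) gives
$$\partial(L(\Phi))=\frac{e-1}e+\frac{q(|U|-1)}{e|U|}=2+2\gamma_0-\frac q{e|U|}.$$
Let $L''=K_\infty K_\fn\subset L(\Phi)$. The group $U$ contains no nontrivial scalar. Hence $L(\Phi)/L''$ is tame and $[L'':K_\infty]\ge|U|$, so that
$$0\le\partial(L(\Phi))-\partial(L'')\le1/|U|.$$
By the Hurwitz formula, $(2g_{X_\fn}-2)/N_\fn=\partial(L'')-2$. Now \eqref{eq:genus} follows from $q/e\le4$ and $|U|\ge2^{\deg\fn}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:Dr}]
A finite subgroup of $PGL_\nu(\fb)=PSL_\nu(\fb)$ lies in $PSL_\nu(\ff_{q_0^a})$ for infinitely many $a$. So we can fix a product $\fn_0$ of polynomials $\fp_a$, with distinct large $a$, such that $G$ embeds in $\prod_{\fp|\fn_0}PSL_\nu(\Lambda/\fp)$.

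Let $\fn=\fn_0\fp_a$ with $a\to\infty$, and put $X=X_\fn$. By Lemma \ref{lem:glob}, $G$ acts faithfully on $X$, and the map $X\to X_{\fp_a}$ factors through $Y=X/G$. The points of $Y$ above $u=0$ form a set $S$ of $N_\fn/|G|$ completely split rational points, and $N_\fn\to\infty$.

The number $\Delta$ is at most the degree of the different of $X\to X_{\fp_a}$. By the Hurwitz formula and \eqref{eq:genus},
$$\frac\Delta{N_\fn}\le\frac{2g_{X_\fn}-2}{N_\fn}-\frac{2g_{X_{\fp_a}}-2}{N_{\fp_a}}\le5\cdot2^{-a}.$$
Together with \eqref{eq:gXS} and \eqref{eq:genus}, this gives $\gamma(X,S)\le\gamma_0+5\cdot2^{-a-1}$.
\end{IEEEproof}

\subsection{Coverings with an arbitrary group}
The conditions that $G$ be admissible and $q$ non-prime can be dropped at the cost of a factor that does not depend on $q$.

\begin{proposition}\label{prop:any}
Let $G$ be a subgroup of the symmetric group $\fS_j$, where $3\le j\le q$. Then $c_j/A(q)$ is attainable for $G$, with $c_j=4\,j!\,j^{j+2}$.
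\end{proposition}
\begin{IEEEproof}
Take curves $Z$ with $g_Z\to\infty$ and $|Z(\ff_q)|/g_Z\to A(q)$. By the Weil bound, $Z$ has three nonrational places $Q_1,Q_2,Q_3$ of degree $O(\log g_Z)$ and a place $Q_\infty$ of degree $3g_Z$. Over the residue fields of $Q_1,Q_2,Q_3$, fix monic separable polynomials of degree $j$ with factorization types $(j)$, $(j-1,1)$ and $(2,1,\dots,1)$, respectively.

Choose uniformly at random a monic polynomial $f$ of degree $j$ with coefficients in $L(Q_\infty)$ and with these three reductions. For large $g_Z$, the Riemann--Roch theorem shows that such polynomials exist, and that the reduction of $f$ at any given rational point is uniformly distributed. That reduction has $j$ distinct roots in $\ff_q$ with probability $\binom qjq^{-j}\ge j^{-j}$. Fix $f$ for which this happens at no fewer than $j^{-j}|Z(\ff_q)|$ points.

These points split completely in the splitting field of $f$, which is therefore the function field of a curve $X$ over $\ff_q$. Its Galois group over $Z$ contains a $j$-cycle, a $(j-1)$-cycle and a transposition, so it equals $\fS_j$. Let $S$ be the preimage of the chosen points in $X/G$. Then $|G|s\ge j!\,j^{-j}|Z(\ff_q)|$.

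The roots of $f$ are integral away from $Q_\infty$. At $Q_\infty$ they become integral after multiplication by a local parameter of $Z$. Every nontrivial inertia element moves some root. By Hilbert's formula, the different of $X\to Z$ is therefore at most $j!$ times the pullback of the effective divisor $(\operatorname{disc}f)+j(j-1)Q_\infty$. Its degree is at most $3(j!)^2j^2g_Z$, and this also bounds $\Delta$. Hence $g_X-1+\Delta/2\le4(j!)^2j^2g_Z$, and the claim follows from \eqref{eq:gXS}.
\end{IEEEproof}

\subsection{Asymptotic bounds}
For a linear code $\cB$ of length $b$ and rate $\rho>0$, define
\begin{equation}\label{eq:eps}
 W_J=\sum_{y\in\cB_J}q^{-2\rho\|y\|},\qquad\varepsilon(\cB)=\sup_{J\ge1}\frac1b\log_qW_J .
\end{equation}
The term $J=1$ is a value of the weight enumerator, and it gives
\begin{equation}\label{eq:eps1}
 \varepsilon(\cB)\ge\frac1b\log_q\sum_{c\in\cB}q^{-4\rho\wt(c)}>0 .
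\end{equation}

\begin{theorem}\label{thm:main}
Let $\cB$ be a $G$-transitive code of rate $\rho$ over $\ff_q$. Assume one of the following:
\begin{enumerate}
\item[(i)] $q=q_1q_2$, the group $G$ is $\nu$-admissible, and $\gamma=\gamma_0$, in the notation of \eqref{eq:gamma};
\item[(ii)] $G\subset\fS_j$ with $3\le j\le q$, and $\gamma=c_j/A(q)$.
\end{enumerate}
Then for every $0<\delta<1$ there is a family of codes $\cC\subset\cB^s$, $s\to\infty$, with relative distance at least $\delta$ and
\begin{equation}\label{eq:main}
 R\ge\rho\,(1-\delta-\gamma)+\varepsilon(\cB).
\end{equation}
There is also such a family of linear codes with $R\ge\rho\,(1-\delta-\gamma)$.
\end{theorem}
\begin{IEEEproof}
By Propositions \ref{prop:Dr} and \ref{prop:any}, $\gamma$ is attainable for $G$. Let $(X,S)$ run through a corresponding sequence, and fix $J$. We have $\sum_{y\in\cB_J^s}q^{-2\rho\|y\|}=W_J^s$, and $\|y\|$ takes at most $(J+1)n+1$ values. So for some $w\ge0$,
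$$\log_qM_{J,w}\ge2\rho w+s\log_qW_J-\log_q\big((J+1)n+1\big).$$
Apply Theorem \ref{thm:code} with this $w$ and with $\ell=\lfloor((1-\delta)n-2w)/b\rfloor$. Then $d\ge\delta n$ and $\kappa\ell\ge\rho(1-\delta)n-2\rho w-\kappa$. In the estimate for $k$ the two terms $2\rho w$ cancel, leaving
$$\frac kn\ge\rho\big(1-\delta-\gamma(X,S)\big)+\frac1b\log_qW_J-o(1).$$
Letting $J$ grow slowly with $s$ gives \eqref{eq:main}. For the linear codes take $w=0$.
\end{IEEEproof}

{\em Remark 4.1:} The factor $\rho$ is the right one. A code $\cC\subset\cB^s$ of positive rate contains $n$ words that agree on the first $\lfloor(k-\log_qn)/\kappa\rfloor$ blocks. The Plotkin bound, applied to these words, gives $R\le\rho\,(1-\frac q{q-1}\delta)$.

{\em Remark 4.2:} Transitivity cannot simply be omitted. Let $\cB=\{(x,y,y)\}$, so that $\rho=2/3$. If $\cC\subset\cB^s$ has $d>s$, then its words are determined by their $y$-entries. So $R\le1/3$ for $\delta>1/3$, whereas $\rho(1-\delta)$ is close to $4/9$ for $\delta$ close to $1/3$.

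We can now derive the bound announced in the introduction.

\begin{corollary}\label{cor:avail}
Let $q$ be a prime power that is not a prime. Put
$$\gamma=\frac1{\sqrt q-1}\ \text{ if $q$ is a square},\qquad
\gamma=\frac12\Big(\frac1{p^i-1}+\frac1{p^{i+1}-1}\Big)\ \text{ if }q=p^{2i+1}.$$
Let $t,r_1,\dots,r_t$ be arbitrary positive integers, and put $b=\prod_j(r_j+1)$ and $\rho=\prod_j\frac{r_j}{r_j+1}$. For every $0<\delta<1$ there is a family of $q$-ary LRC$(t)$ codes with localities $r_1,\dots,r_t$, relative distance at least $\delta$, and
\begin{equation}\label{eq:avail}
 R\ge\rho\,(1-\delta-\gamma)+\frac1b\log_q\Big(1+(q-1)\,q^{-2^{t+2}\rho}\prod_{j=1}^t\binom{r_j+1}2\Big).
\end{equation}
Without the last term, the bound is attained by linear codes.
\end{corollary}
\begin{IEEEproof}
Write $r_j+1=e_jp^{a_j}$ with $p\nmid e_j$, and let $G_j=\mathbb Z/e_j\times(\mathbb Z/p)^{a_j}$. The first factor embeds in the diagonal subgroup of $PGL_2(\fb)$, and the second in its unipotent subgroup. So $G=G_1\times\dots\times G_t$ is $2$-admissible.

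Let $\cB\subset\ff_q^G$ consist of the functions whose sum over every coset of every $G_j$ is zero. This is the tensor product of $t$ single parity-check codes. It has rate $\rho$ and is $G$-transitive under translations. The $t$ cosets through a point meet only in that point, so they provide $t$ disjoint recovering sets.

Tensor products of words of weight $2$ give $(q-1)\prod_j\binom{r_j+1}2$ words of weight $2^t$ in $\cB$. Now use Theorem \ref{thm:main}(i) and \eqref{eq:eps1}.
\end{IEEEproof}

In the setting of \cite{BTV15}, where $t=1$ and $q$ is a square, we obtain for every $r$
\begin{equation}\label{eq:one}
 R\ge\frac r{r+1}\Big(1-\delta-\frac1{\sqrt q-1}\Big)+\frac1{r+1}\log_q\Big(1+\binom{r+1}2(q-1)\,q^{-8r/(r+1)}\Big).
\end{equation}
For a comparison at $t=2$, take $q=256$ and $(r_1,r_2)=(16,15)$. The quantity subtracted from $1-\delta$ is $46/255$ in \eqref{eq:two}, and $17/255$ for the linear codes of Corollary \ref{cor:avail}.

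{\em Remark 4.3:} For the trivial local code $\cB=\ff_q$, formula \eqref{eq:eps} gives $\varepsilon(\cB)=\log_q(1+q^{-3})$. In this case \eqref{eq:main} reduces to the known improvement of the classical TVZ bound \cite{Elkies,NO,SX}.

The rate of the product code decays exponentially in $t$. Other local codes do better.

{\em Example 2:} Let $q>2$ be even, and let $\cB$ be the $\ff_q$-span of the binary simplex code of length $2^a-1$, $a\ge2$. Its parity checks of weight $3$ give each coordinate $t=2^{a-1}-1$ disjoint recovering sets of size $2$. The code is cyclic of odd length, so its group of shifts is $2$-admissible. With $\gamma$ as in Corollary \ref{cor:avail}, we obtain
$$R\ge\frac{\log_2(2t+2)}{2t+1}(1-\delta-\gamma)+\varepsilon(\cB).$$

{\em Example 3:} The following is a $q$-ary form of the code of Wang, Zhang and Liu \cite{WZL}. Let $H\subset\ff_q^{r+t}$ be the hyperplane of vectors with zero sum, and let $\cB=\bigwedge^tH\subset\bigwedge^t\ff_q^{r+t}$. The coordinates are indexed by the $t$-subsets of $[r+t]$, and $\rho=r/(r+t)$. Each $(t-1)$-subset gives a parity check on the $r+1$ coordinates that contain it. So each coordinate has $t$ disjoint recovering sets of size $r$.

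The code is $\fS_{r+t}$-transitive. By Theorem \ref{thm:main}(ii), for all fixed $r,t$ and all large squares $q$ there are linear LRC$(t)$ codes with all localities equal to $r$ and
$$R\ge\frac r{r+t}\big(1-\delta-O_{r,t}(q^{-1/2})\big).$$
The sharper part (i) applies if $r+t\le\nu$, by using permutation matrices. It also applies if $t\le3$ and $r+t-1>1$ is a power of $p$, by using the triply transitive subgroup $PGL_2(\ff_{r+t-1})$. For $t=2$, no linear code with these localities has rate above $r/(r+2)$ \cite{PLK}.

\section{Concluding remarks}
Over square fields, Corollary \ref{cor:avail} passes the TVZ line with no condition on the localities, the availability or the distance. We have not settled the following questions.

The gain $\varepsilon(\cB)$ is numerically small and comes from nonlinear codes. We do not know whether, for large square $q$, linear codes with one recovering set can exceed the line at all distances. For $r=1$ this is the corresponding question for the classical TVZ bound.

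For a group that is not admissible, and for prime $q$, we obtain only the constant $c_j/A(q)$, where $c_j$ is very large. It would be interesting to know whether $1/A(q)$ is attainable for every finite group.

\end{document}
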